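\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}_X}

\begin{document}

\title[Nonlocal 1-Laplacian and D\'avila's formula]{The nonlocal 1-Laplacian and D\'avila's formula in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every Carnot group the solutions of the nonlocal least gradient problem converge along subsequences to solutions of a local problem with an explicit anisotropy. The convergence is strong in the critical Lebesgue space, the domain is any bounded open set, and the datum is any function of bounded variation. The main tool is D\'avila's formula for $BV$ functions, which we prove in Carnot groups of arbitrary step.
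\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $\Omega\subset\R^n$, the least gradient problem asks for a minimiser of $\int_\Omega|Du|$ among functions with a given trace, see \cite{SWZ}. After relaxing the boundary condition, it becomes equivalent to the Dirichlet problem for the 1-Laplace equation \cite{MRL}. In its nonlocal counterpart, $|Du|$ is replaced by an average of the differences $|u(y)-u(x)|$, and a datum $\psi$ is prescribed outside $\Omega$. This problem was studied in \cite{GM} for random walks on metric spaces and in \cite{MPRT} for radial kernels on $\R^n$. The latter paper shows that nonlocal solutions approximate local ones as the kernel concentrates.

G\'orny \cite{Gor} considered this limit in a Carnot group $\G$, for the energy
\begin{equation}\label{eq:step}
\frac1\eps\int_\G\fint_{U(x,\eps)}|u(y)-u(x)|\,dy\,dx,
\end{equation}
where $U(x,\eps)$ is a ball of the box distance. His main result \cite[Theorem 4.6]{Gor} concerns $X$-regular domains and data $\psi\in BV_X(\G)\cap L^\infty(\G)$. It states that a subsequence of nonlocal solutions converges weakly in $L^1(\Omega)$ to a solution of the 1-Laplace equation. Our Theorem \ref{thm:main} goes further in four ways.
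\begin{itemize}
\item The set $\Omega$ is any bounded open set, and $\psi$ is any function in $BV_X(\G)$.
\item The solutions converge strongly in $L^{Q/(Q-1)}$, where $Q$ is the homogeneous dimension. The energies and the energy densities converge too.
\item The kernel need not be symmetric, compactly supported or absolutely continuous. Balls of any homogeneous distance, the heat kernel and the fractional kernels with $s\to1$ are all covered.
\item The limit satisfies the Euler--Lagrange equation in every $\Omega$, and the pointwise boundary condition holds on every $X$-Lipschitz domain.
\end{itemize}

In the limit problem the horizontal gradient is measured by a norm $\Phi$ which depends on the kernel. For \eqref{eq:step} it is $\Phi(\xi)=\fint_{U(0,1)}|\langle z,\xi\rangle|\,dz$, as one expects from the Euclidean results of Ludwig \cite{Lud}. This corrects a point in the preprint version of \cite{Gor}. There the box is defined by a maximum of coordinates and the limit is claimed to be isotropic, but the proof uses a rotation which does not preserve the box. Example \ref{ex:box} shows that the claim fails already in the plane. For balls invariant under rotations of the horizontal coordinates, our theorem gives the isotropic conclusion.

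The difficulty with a general domain is that a competitor cannot be smoothed without changing its exterior values. We therefore need the limit of the nonlocal energy of each fixed $BV$ function. In $\R^n$ this is D\'avila's theorem \cite{Dav}, which completed the work of Bourgain, Brezis and Mironescu \cite{BBM}. In Carnot groups the limit is known for Sobolev functions \cite{Bar,GT2,SZ}. For $BV$ functions there are two-sided bounds \cite{LPZ}, and Serra Cassano and Zambanini \cite{SZ} recently proved weak convergence of the signed nonlocal gradients. The exact limit was computed for the heat kernel in groups of step two \cite{BMP,GT1}, and then in groups where sets of finite perimeter blow up to vertical half-spaces \cite{GT2}. Carbotti, Don, Pallara and Pinamonti \cite{CDPP} proved a $\Gamma$-liminf inequality under a rectifiability assumption, and recorded the extension of D\'avila's theorem to Carnot groups as an open problem. The obstacle in these works is that De Giorgi's structure theorem, proved in step two in \cite{FSSC}, is not known in general; see \cite{AKL} for a partial result.

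We prove D\'avila's formula in every Carnot group, without taking blow-ups of sets. It follows from a statement about a single translation (Theorem \ref{thm:quotient}): for all $u\in BV_X(\G)$ and $z\in\G$,
\[
\lim_{r\to0}\frac1r\int_\G|u(x\,\delta_rz)-u(x)|\,dx=|\langle z,Xu\rangle|(\G).
\]
Each horizontal polygonal path from $0$ to $z$ gives an upper bound for the limit, and this bound is an inequality between measures. Hence the path may be chosen according to the direction $\nu$ of $Xu$ at each point. Motion orthogonal to $\nu$ is free of charge, and by using it on a large scale one reaches $z$ at a cost arbitrarily close to $|\langle z,\nu\rangle|$. The passage from $\nu^\perp$ to the commutator directions is related in spirit to the invariant directions of \cite{AKL}. Our argument does not settle the rectifiability problem. Given the formula, convergence of minimisers follows the usual Euclidean pattern of compactness and $\Gamma$-convergence, see \cite{Pon,ADM,BDLMV}.

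The paper is organised as follows. Section \ref{sec:prel} collects the facts we need about Carnot groups and introduces the nonlocal energies. Section \ref{sec:dir} treats the local and nonlocal Dirichlet problems separately. In Section \ref{sec:conv} we prove D\'avila's formula and then the convergence theorem, and we close with two examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups}

Let $\G$ be a Carnot group with Lie algebra $\mathfrak g_1\oplus\dots\oplus\mathfrak g_l$ and dilations $\delta_r$, identified with $\R^n$ by exponential coordinates. We fix a basis $X=(X_1,\dots,X_m)$ of $\mathfrak g_1$ and use it to identify $\mathfrak g_1$ with the Euclidean space $\R^m$. The Lebesgue measure is invariant under left and right translations, and $|\delta_rA|=r^Q|A|$. We assume $Q\ge2$, which excludes only $\G=\R$, and we put $Q'=Q/(Q-1)$. The Carnot--Carath\'eodory distance $d_{cc}$ is geodesic, left-invariant and homogeneous. We write $\|z\|=d_{cc}(0,z)$.

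The horizontal part of $z$ is denoted by $z_H\in\R^m$. The map $z\mapsto z_H$ is a homomorphism and $|z_H|\le\|z\|$. For $\xi\in\R^m$ we set $\langle z,\xi\rangle=z_H\cdot\xi$.

\begin{definition}
A factorisation of $z\in\G$ is a finite sequence $v_1,\dots,v_k\in\mathfrak g_1$ with $z=\exp v_1\cdots\exp v_k$. Its segments are the curves
\[
\gamma_j(t)=\exp v_1\cdots\exp v_{j-1}\exp(tv_j),\qquad t\in[0,1].
\]
\end{definition}

Every factorisation satisfies $\sum_jv_j=z_H$. The next result is \cite[Lemma 1.40]{FS}.

\begin{lemma}\label{lem:FS}
In every Carnot group there are constants $k$ and $C$ such that each $z$ has a factorisation with $k$ terms and $\sum_j|v_j|\le C\|z\|$.
\end{lemma}

\subsection{Functions of bounded $X$-variation}

A function $u\in L^1(\G)$ belongs to $BV_X(\G)$ if $Xu=(X_1u,\dots,X_mu)$ is a finite measure. We write $Xu=\sigma_u|Xu|$ with $|\sigma_u|=1$, and for a seminorm $\Phi$ on $\R^m$ we set $\Phi(Xu)=\Phi(\sigma_u)|Xu|$. For a vector field $\zeta$ we put $\dv\zeta=\sum_iX_i\zeta_i$. The perimeter of a set $E$ is $P_X(E)=|X\chi_E|(\G)$. We use the coarea formula and the isoperimetric inequality \cite{GN}:
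\begin{equation}\label{eq:iso}
|Xu|(\G)=\int_\R P_X(\{u>t\})\,dt,\qquad |E|^{1/Q'}\le CP_X(E)\quad\text{if }|E|<\infty.
\end{equation}

The following result of Vittone \cite[Theorems 1.4 and 5.3]{Vit} is needed only to interpret the boundary condition. We refer to \cite{Vit} for the definition of $X$-Lipschitz domains, which include the $X$-regular ones.

\begin{theorem}\label{thm:trace}
Let $\Omega$ be a bounded $X$-Lipschitz domain. Then $\chi_\Omega\in BV_X(\G)$; write $X\chi_\Omega=\nu_\Omega|\partial\Omega|_X$ with $|\nu_\Omega|=1$. Each $u\in BV_X(\G)$ has traces $T^+u$ from $\Omega$ and $T^-u$ from $\G\setminus\overline\Omega$ in $L^1(|\partial\Omega|_X)$, and
\[
Xu\,\llcorner\,\partial\Omega=(T^+u-T^-u)\,\nu_\Omega\,|\partial\Omega|_X.
\]
\end{theorem}

For $r>0$ and $z\in\G$, define the difference quotient
\[
D_{r,z}u(x)=\frac{u(x\,\delta_rz)-u(x)}{r}.
\]
If $f\in C_c^\infty(\G)$, then any factorisation of $z$ gives
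\[
D_{r,z}f(x)=\sum_j\int_0^1v_j\cdot Xf(x\,\delta_r\gamma_j(t))\,dt.
\]
Together with Lemma \ref{lem:FS}, this yields
\begin{equation}\label{eq:smooth}
\|D_{r,z}f\|_\infty\le C_f\min\{\|z\|,r^{-1}\},\qquad
\lim_{r\to0}\|D_{r,z}f-\langle z,Xf\rangle\|_\infty=0.
\end{equation}
For $BV$ functions we have a weighted estimate which keeps track of the direction of each segment.

\begin{lemma}\label{lem:segments}
Let $u\in BV_X(\G)$, let $v_1,\dots,v_k$ be a factorisation of $z$, and let $0\le\varphi\in C_b(\G)$. Then
\[
\int_\G\varphi\,|D_{r,z}u|\,dx\le\sum_{j}\int_0^1\int_\G\varphi\big(x\,(\delta_r\gamma_j(t))^{-1}\big)\,d|v_j\cdot Xu|(x)\,dt.
\]
\end{lemma}

\begin{proof}
Take $f\in C_c^\infty(\G)$ and set $f_{j,t}(x)=f(x\,(\delta_r\gamma_j(t))^{-1})$. We have
\[
(\delta_r\gamma_j(t))^{-1}=\exp(-rtv_j)(\delta_r\gamma_j(0))^{-1},
\]
so $\partial_tf_{j,t}=-r\,v_j\cdot Xf_{j,t}$. By right invariance of the measure,
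\[
\frac d{dt}\int_\G f(x)\,u(x\,\delta_r\gamma_j(t))\,dx=\frac d{dt}\int_\G f_{j,t}\,u\,dx=r\int_\G f_{j,t}\,d(v_j\cdot Xu).
\]
Integrate in $t$, sum over $j$, and take the supremum over all $f$ with $|f|\le\varphi$.
\end{proof}

Taking $\varphi=1$ and using Lemma \ref{lem:FS}, we get
\begin{equation}\label{eq:upper}
\|D_{r,z}u\|_1\le\min\big\{C\|z\|\,|Xu|(\G),\ 2r^{-1}\|u\|_1\big\}.
\end{equation}

\subsection{Nonlocal energies}

The interaction is described by a Borel probability measure $J$ on $\G$, which gives its shape, and by nonzero Borel measures $\lambda_\eps$ on $(0,\infty)$, $\eps\in(0,1)$, which give its range. Unless stated otherwise, we assume the following.
\begin{enumerate}
\item[(A1)] $\int\|z\|\,dJ(z)<\infty$.
\item[(A2)] $\int\min\{1,r^{-1}\}\,d\lambda_\eps<\infty$. As $\eps\to0$, we have $\lambda_\eps((0,1])\to1$ and $\int_{(t,\infty)}r^{-1}d\lambda_\eps\to0$ for every $t>0$.
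\item[(A3)] Some convolution power of $J$ is not singular with respect to the Lebesgue measure.
\end{enumerate}
By (A2), $\lambda_\eps((0,t])\to1$ for each $t\in(0,1]$. Splitting the integral at a small $t$, we see that for Borel functions $F$
\begin{equation}\label{eq:conc}
|F(r)|\le C\min\{1,r^{-1}\}\ \text{ and }\ \lim_{r\to0}F(r)=L
\quad\Longrightarrow\quad\lim_{\eps\to0}\int F\,d\lambda_\eps=L.
\end{equation}

\begin{definition}
For $u\in L^1(\G)$, the nonlocal energy density and the nonlocal energy are
\[
e_\eps[u](x)=\iint|D_{r,z}u(x)|\,dJ(z)\,d\lambda_\eps(r),\qquad\E_\eps(u)=\int_\G e_\eps[u]\,dx.
\]
For $\xi\in\R^m$ and $u\in BV_X(\G)$ we set
\[
\Phi(\xi)=\int|\langle z,\xi\rangle|\,dJ(z),\qquad\E_0(u)=\Phi(Xu)(\G).
\]
\end{definition}

By \eqref{eq:upper}, $\E_\eps$ is finite on $BV_X(\G)$. Condition (A3) makes $\Phi$ a norm. Indeed, if $\Phi(\xi)=0$ with $\xi\ne0$, then all powers of $J$ are concentrated on the null subgroup $\{\langle z,\xi\rangle=0\}$. We denote the dual norm by $\Phi^\circ$.

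\begin{example}\label{ex:kernels}\rm
Let $N$ be a gauge, that is, a continuous function on $\G$ which is positive away from $0$ and satisfies $N(\delta_rz)=rN(z)$. Put $U=\{N<1\}$ and $\Phi_U(\xi)=\fint_U|\langle z,\xi\rangle|\,dz$.

(1) If $J$ is uniform on $U$ and $\lambda_\eps$ is the Dirac mass at $\eps$, we obtain \eqref{eq:step} with $U(x,\eps)=x\,\delta_\eps U$. Here $\Phi=\Phi_U$.

(2) With the same $J$, with $s=1-\eps$ and $d\lambda_\eps=(1-s)r^{-s}dr$, Fubini's theorem gives
\[
\E_\eps(u)=\frac{1-s}{(Q+s)|U|}\int_\G\int_\G\frac{|u(xz)-u(x)|}{N(z)^{Q+s}}\,dz\,dx.
\]

(3) Let $p_t$ be the heat kernel of $\sum_iX_i^2$, let $dJ=p_1\,dz$, and let $\lambda_\eps$ be the Dirac mass at $\eps=\sqrt t$. The horizontal marginal of $J$ is the Gaussian $(4\pi)^{-m/2}e^{-|\xi|^2/4}d\xi$, see \cite{GT2}. Hence $\Phi(\xi)=2\pi^{-1/2}|\xi|$.

(4) We may also take $J$ uniform on the horizontal disc $\{\exp v:|v|\le1\}$. By Lemma \ref{lem:FS}, the polynomial map $(v_1,\dots,v_k)\mapsto\exp v_1\cdots\exp v_k$ is onto. By Sard's theorem it is a submersion at some point, hence almost everywhere, and (A3) follows.
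\end{example}

\section{The local and nonlocal Dirichlet problems}\label{sec:dir}

From now on $\Omega\subset\G$ is a bounded open set and $\psi\in BV_X(\G)$. The class of competitors is
\[
\A_\psi=\{v\in L^1(\G):\ v=\psi\ \text{ a.e. in }\G\setminus\Omega\}.
\]

\subsection{The local problem}

Since $\Omega$ may have no trace theory, we impose the boundary condition through the exterior values, as in \cite{HKLS}. We write the Euler--Lagrange equation as a variational inequality, in the manner of \cite{ABCM}.

\begin{definition}
A solution of the local problem is a minimiser of $\E_0$ in $\A_\psi\cap BV_X(\G)$. A field $\zeta\in L^\infty(\G;\R^m)$ with $\Phi^\circ(\zeta)\le1$ calibrates $u\in\A_\psi\cap BV_X(\G)$ if, for all $v\in\A_\psi\cap BV_X(\G)$,
\begin{equation}\label{eq:calib}
\Phi(Xu)\le\Phi(Xv)+\dv\big((u-v)\zeta\big)\qquad\text{as distributions in }\G.
\end{equation}
\end{definition}

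If $\Omega$ is $X$-Lipschitz and $h=T^-\psi$, Theorem \ref{thm:trace} shows that on $\A_\psi\cap BV_X(\G)$ the energy $\E_0(v)$ differs by a constant from
\[
\Phi(Xv)(\Omega)+\int_{\partial\Omega}|T^+v-h|\,\Phi(\nu_\Omega)\,d|\partial\Omega|_X.
\]
This is the usual relaxed functional. We now check that \eqref{eq:calib} implies the anisotropic version of \cite[Definition 3.9]{Gor}; for the Euclidean case see \cite{Maz}. When $\dv\zeta=0$ in $\Omega$, the Anzellotti pairing is $(\zeta,Xu)=\dv(u\zeta)$. The weak normal trace $[\zeta\cdot\nu]_X$ is then determined by
\begin{equation}\label{eq:green}
\int_\Omega\zeta\cdot X\varphi\,dx=\int_{\partial\Omega}[\zeta\cdot\nu]_X\,\varphi\,d|\partial\Omega|_X\qquad\text{for all }\varphi\in C_c^\infty(\G).
\end{equation}

\begin{proposition}\label{prop:EL}
Suppose that $\zeta$ calibrates $u$.
\begin{enumerate}
\item[(i)] The function $u$ solves the local problem, and $\zeta$ calibrates every solution.
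\item[(ii)] In $\Omega$ we have $\dv\zeta=0$ and $(\zeta,Xu)=\Phi(Xu)$.
\item[(iii)] If $\Omega$ is $X$-Lipschitz and $h=T^-\psi$, then
\[
[\zeta\cdot\nu]_X\in\Phi(\nu_\Omega)\operatorname{sign}(h-T^+u)\qquad|\partial\Omega|_X\text{-a.e.},
\]
where $\operatorname{sign}0=[-1,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The difference of the two sides of \eqref{eq:calib} is a nonnegative measure. Testing it with cutoffs which equal $1$ near $\overline\Omega$ and increase to $1$, we find that its mass is $\E_0(v)-\E_0(u)$. Thus $u$ is a solution. If $u'$ is another solution, then \eqref{eq:calib} is an equality for $v=u'$. Subtracting this equality from \eqref{eq:calib} shows that $\zeta$ calibrates $u'$.

(ii) Let $O\Subset\Omega$ be open, and choose $\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $O$. The competitors $v=u\pm\eta$ give $0\le\mp\dv\zeta$ in $O$. The competitors $v=(1-\eta)u$ and $v=(1+\eta)u$ give, in $O$,
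\[
\Phi(Xu)\le\dv(u\zeta),\qquad\Phi(Xu)\le2\Phi(Xu)-\dv(u\zeta).
\]

(iii) Put $a=h-T^+u$ and take $v=u+t\chi_\Omega$. By Theorem \ref{thm:trace},
\[
t\dv(\chi_\Omega\zeta)\le\Phi(Xu+tX\chi_\Omega)-\Phi(Xu)=\big(|t-a|-|a|\big)\Phi(\nu_\Omega)\,|\partial\Omega|_X.
\]
The choices $t=\pm1$ show that $\dv(\chi_\Omega\zeta)=-b\,|\partial\Omega|_X$ for a function $b$ with $|b|\le\Phi(\nu_\Omega)$. This is \eqref{eq:green} with $[\zeta\cdot\nu]_X=b$. At almost every point we have $-tb\le(|t-a|-|a|)\Phi(\nu_\Omega)$ for all rational $t$, and hence for all real $t$. Taking $t=a$ gives $ab\ge|a|\Phi(\nu_\Omega)$.
\end{proof}

\subsection{The nonlocal problem}

\begin{definition}
A solution of the nonlocal problem is a minimiser of $\E_\eps$ in $\A_\psi$.
\end{definition}

We first show that the energy controls all translations. The proof is a version of the Steinhaus argument on difference sets.

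\begin{lemma}\label{lem:coercive}
There is $C=C(\G,J)$ such that for all $u\in L^1(\G)$, $y\in\G$ and $r>0$
\[
\|u(\cdot\,y)-u\|_1\le C(r+\|y\|)\int\|D_{r,z}u\|_1\,dJ(z).
\]
\end{lemma}

\begin{proof}
Set $\ell(y)=\|u(\cdot\,\delta_ry)-u\|_1$. Right invariance gives $\ell(yy')\le\ell(y)+\ell(y')$ and $\ell(y^{-1})=\ell(y)$. By (A3), there are $k$, $c>0$ and a set $A$ of finite positive measure such that $J^{*k}\ge c\,\chi_A\,dx$. Hence
\[
c\int_A\ell\,dx\le\int\ell\,dJ^{*k}\le k\int\ell\,dJ.
\]
Choose $\varrho>0$ such that $|A\cap y^{-1}A|\ge|A|/2$ whenever $\|y\|\le\varrho$. For such $y$, integrate $\ell(y)\le\ell(ya)+\ell(a)$ over $a\in A\cap y^{-1}A$. This gives $\ell(y)\le\frac4{|A|}\int_A\ell\,dx$.

Since $d_{cc}$ is geodesic, an arbitrary $y$ is a product of at most $1+\|y\|/\varrho$ elements of norm at most $\varrho$. Thus $\ell(y)\le C(1+\|y\|)\int\ell\,dJ$. It remains to replace $y$ by $\delta_{1/r}y$.
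\end{proof}

For an integrable kernel, $\E_\eps$ is finite on all of $L^1(\G)$, so it does not control the $L^{Q'}$ norm. Solutions nevertheless satisfy a Sobolev estimate, uniformly in $\eps$.

\begin{proposition}\label{prop:tails}
There is $C=C(\G,J)$ such that every solution $u$ of the nonlocal problem satisfies, for all $K\ge0$,
\[
\|(|u|-K)^+\|_{Q'}\le C\int_K^\infty\big(P_X(\{\psi>t\})+P_X(\{-\psi>t\})\big)\,dt.
\]
In particular, $\|u\|_{Q'}\le C|X\psi|(\G)$.
\end{proposition}

\begin{proof}
Note that $\E_\eps(u)\le\E_\eps(\psi)<\infty$. For $0<a<b$ let $S(t)=\min\{(t-a)^+,b-a\}$. Both $S(t)$ and $t-S(t)$ are nondecreasing, so
\[
\E_\eps(u)=\E_\eps(S(u))+\E_\eps(u-S(u)).
\]
Comparing $u$ with $u-S(u)+S(\psi)\in\A_\psi$, we get $\E_\eps(S(u))\le\E_\eps(S(\psi))$. By the layer cake formula, $\E_\eps(S(u))=\int_a^b\E_\eps(\chi_{\{u>t\}})\,dt$, and likewise for $\psi$. Since $a$ and $b$ are arbitrary, for almost every $t>0$ the sets $A=\{u>t\}$ and $B=\{\psi>t\}$ satisfy
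\begin{equation}\label{eq:levels}
\E_\eps(\chi_A)\le\E_\eps(\chi_B),\qquad P_X(B)<\infty.
\end{equation}
Both sets have finite measure. Put $\alpha=|A|^{1/Q}$ and $\beta=P_X(B)^{1/(Q-1)}$. We claim that $\alpha\le C\beta$, and we may assume $\alpha>0$.

We use the averaging argument of \cite{CS}. Let $V$ be the ball centred at $0$ with $|V|=2|A|$; its radius is a constant multiple of $\alpha$. Then
\[
\fint_V\|\chi_A(\cdot\,y)-\chi_A\|_1\,dy\ge2|A|-\frac{2|A|^2}{|V|}=\alpha^Q.
\]
By Lemma \ref{lem:coercive}, for every $r>0$,
\[
\int\|D_{r,z}\chi_A\|_1\,dJ\ge\frac{c\,\alpha^Q}{r+\alpha}.
\]
On the other hand, \eqref{eq:upper} and \eqref{eq:iso} give
\[
\int\|D_{r,z}\chi_B\|_1\,dJ\le C\min\Big\{\beta^{Q-1},\frac{\beta^Q}r\Big\}\le\frac{2C\beta^Q}{r+\beta}.
\]
In view of \eqref{eq:levels}, this forces $\beta>0$. If $\alpha\ge\beta$, then
\[
\frac{\alpha^Q}{r+\alpha}\ge\Big(\frac\alpha\beta\Big)^{Q-1}\frac{\beta^Q}{r+\beta}.
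\]
Integrating with respect to $\lambda_\eps$ and using \eqref{eq:levels}, we obtain $(\alpha/\beta)^{Q-1}\le2C/c$. This proves the claim.

Thus $|\{u>t\}|^{1/Q'}\le CP_X(\{\psi>t\})$ for almost every $t>0$. The same holds for $-u$ and $-\psi$. We conclude by Minkowski's inequality applied to $(|u|-K)^+=\int_K^\infty\chi_{\{|u|>t\}}\,dt$, and by \eqref{eq:iso}.
\end{proof}

Let $\kappa_\eps=dx\otimes\lambda_\eps\otimes J$ and $Du(x,r,z)=D_{r,z}u(x)$, so that $\E_\eps(u)=\|Du\|_{L^1(\kappa_\eps)}$. Let $\mathcal V_\eps$ be the space of functions of finite energy which vanish a.e. outside $\Omega$.

\begin{proposition}\label{prop:exist}
The nonlocal problem has a solution. A function $u\in\A_\psi$ of finite energy is a solution if and only if there is $g\in L^\infty(\kappa_\eps)$ such that
\begin{equation}\label{eq:g}
|g|\le1,\qquad g\,Du=|Du|,\qquad\int g\,Dw\,d\kappa_\eps=0\quad\text{for all }w\in\mathcal V_\eps.
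\end{equation}
\end{proposition}

\begin{proof}
The functional $\E_\eps$ is convex, and it is lower semicontinuous in $L^1(\G)$ by Fatou's lemma. Hence it is weakly lower semicontinuous. It does not increase under the truncation $\tau_k(t)=\max\{-k,\min\{t,k\}\}$. Therefore a minimiser $u_k$ of $\E_\eps$ on the weakly compact set $\{v\in\A_{\tau_k(\psi)}:|v|\le k\}$ solves the problem with datum $\tau_k(\psi)$.

By Proposition \ref{prop:tails} and \eqref{eq:iso}, the sequence $u_k$ is bounded in $L^{Q'}$. Since $\Omega$ is bounded, a subsequence converges weakly in $L^1(\G)$ to some $u\in\A_\psi$. For every $v\in\A_\psi$,
\[
\E_\eps(u)\le\liminf_k\E_\eps(u_k)\le\liminf_k\E_\eps(\tau_k(v))\le\E_\eps(v).
\]

A function $u\in\A_\psi$ of finite energy is a solution exactly when the distance in $L^1(\kappa_\eps)$ from $Du$ to the subspace $D\mathcal V_\eps$ equals the norm of $Du$. By the Hahn--Banach theorem, this is equivalent to \eqref{eq:g}.
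\end{proof}

For the energy \eqref{eq:step}, the solutions of \cite[Definition 4.5]{Gor} are solutions in our sense. Indeed, extend the antisymmetric function $g_\eps(x,y)$ of that definition to the remaining exterior pairs by the sign of $\psi(y)-\psi(x)$. Then $g(x,\eps,z)=g_\eps(x,x\,\delta_\eps z)$ satisfies \eqref{eq:g}.

\section{Passage to the limit}\label{sec:conv}

\subsection{Limits of difference quotients}

Suppose that $Xu$ points in the direction $\nu$. Then Lemma \ref{lem:segments} charges a factorisation the cost $\sum_j|v_j\cdot\nu|$, rather than its length. We first see what this means in the Heisenberg group.

\begin{example}\rm
In $\mathbb H^1$, with $[X_1,X_2]=X_3$, we have for every $a>0$
\[
\exp X_3=\exp(aX_1)\exp(a^{-1}X_2)\exp(-aX_1)\exp(-a^{-1}X_2).
\]
For $\nu=(1,0)$ the cost of this factorisation is $2a$. It tends to zero as $a\to0$, although the length of the path tends to infinity.
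\end{example}

In general we make the same rescaling in a free nilpotent group, where it is an automorphism.

\begin{lemma}\label{lem:cost}
For every $z\in\G$ and every unit vector $\nu\in\R^m$,
\[
\inf\Big\{\sum_j|v_j\cdot\nu|:\ (v_j)\text{ is a factorisation of }z\Big\}=|\langle z,\nu\rangle|.
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ follows from $\sum_jv_j=z_H$. For the converse, write $z=\exp(z_H)\,w$, so that $w_H=0$. It suffices to find factorisations of $w$ of arbitrarily small cost.

Let $\mathbb F$ be the free nilpotent Lie group of step $l$ with first layer $\R^m$. It is a Carnot group, and there is a surjective homomorphism $\Pi:\mathbb F\to\G$ which is the identity on the first layer. Choose $\widetilde w\in\mathbb F$ with $\Pi(\widetilde w)=w$. Then $\widetilde w_H=0$. For $t\in\R$ consider the linear map
\[
L_tv=(v\cdot\nu)\nu+t\big(v-(v\cdot\nu)\nu\big),\qquad v\in\R^m.
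\]
By freeness it extends uniquely to an endomorphism of the Lie algebra of $\mathbb F$, and so to an endomorphism of $\mathbb F$, which we also call $L_t$. In exponential coordinates it depends polynomially on $t$. For $t\neq0$ its inverse is $L_{1/t}$.

The map $L_0$ sends the first layer into a line, so it annihilates all brackets. Hence $L_t\widetilde w\to L_0\widetilde w=0$ as $t\to0$. By Lemma \ref{lem:FS} applied in $\mathbb F$,
\[
L_t\widetilde w=\exp v_1\cdots\exp v_k,\qquad\sum_j|v_j|\le C\|L_t\widetilde w\|.
\]
Applying $\Pi\circ L_{1/t}$, we see that $(L_{1/t}v_j)$ is a factorisation of $w$ in $\G$. Since $(L_{1/t}v_j)\cdot\nu=v_j\cdot\nu$, its cost is at most $C\|L_t\widetilde w\|$, which tends to zero.
\end{proof}

We say that finite measures converge narrowly if their integrals against every $\varphi\in C_b(\G)$ converge.

\begin{theorem}\label{thm:quotient}
Let $\G$ be any Carnot group, $u\in BV_X(\G)$ and $z\in\G$.
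\begin{enumerate}
\item[(i)] If $r_k\to0$, $u_k\to u$ in $L^1(\G)$ and $0\le\varphi\in C_b(\G)$, then
\[
\liminf_{k\to\infty}\int_\G\varphi\,|D_{r_k,z}u_k|\,dx\ge\int_\G\varphi\,d|\langle z,Xu\rangle|.
\]
\item[(ii)] As $r\to0$, the measures $|D_{r,z}u|\,dx$ converge narrowly to $|\langle z,Xu\rangle|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $f\in C_c^\infty(\G)$, right invariance and \eqref{eq:smooth} give
\begin{equation}\label{eq:parts}
\int_\G f\,D_{r_k,z}u_k\,dx=\int_\G u_k\,D_{r_k,z^{-1}}f\,dx\longrightarrow-\int_\G u\,\langle z,Xf\rangle\,dx.
\end{equation}
The limit equals $\int f\,d\langle z,Xu\rangle$. Take the supremum over $f$ with $|f|\le\varphi$.

(ii) Let $r_k\to0$ and $\mu_k=|D_{r_k,z}u|\,dx$. Fix a factorisation $(v_j)$ of $z$. By Lemma \ref{lem:segments} and dominated convergence,
\begin{equation}\label{eq:onepath}
\limsup_{k\to\infty}\int_\G\varphi\,d\mu_k\le\int_\G\varphi\sum_j|v_j\cdot\sigma_u|\,d|Xu|\qquad\text{for }0\le\varphi\in C_b(\G).
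\end{equation}
Taking $\varphi=1$, and then $\varphi$ vanishing on a large ball, we see that the measures $\mu_k$ are bounded and tight. Let $\mu$ be the narrow limit of a subsequence. By \eqref{eq:onepath}, $\mu=\theta\,|Xu|$ for some function $\theta$, and for each factorisation of $z$
\begin{equation}\label{eq:density}
\theta\le\sum_j|v_j\cdot\sigma_u|\qquad|Xu|\text{-a.e.}
\end{equation}
Note that $\theta$ does not depend on the factorisation.

Fix $\eta>0$. To each factorisation of $z$ we attach the open subset
\[
\Big\{\nu\in S^{m-1}:\ \sum_j|v_j\cdot\nu|<|\langle z,\nu\rangle|+\eta\Big\}
\]
of the sphere. By Lemma \ref{lem:cost} these sets cover $S^{m-1}$, so finitely many of them do. Applying \eqref{eq:density} to the corresponding finitely many factorisations, we get $\theta\le|\langle z,\sigma_u\rangle|+\eta$ almost everywhere with respect to $|Xu|$.

Since $\eta$ is arbitrary, $\mu\le|\langle z,Xu\rangle|$. The reverse inequality follows from (i). Thus every limit point equals $|\langle z,Xu\rangle|$.
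\end{proof}

We now average over $z$ and $r$.

\begin{theorem}\label{thm:davila}
Assume only {\rm(A1)} and {\rm(A2)}, and let $u\in BV_X(\G)$.
\begin{enumerate}
\item[(i)] If $\eps_k\to0$, $u_k\to u$ in $L^1(\G)$ and $0\le\varphi\in C_b(\G)$, then
\[
\liminf_{k\to\infty}\int_\G\varphi\,e_{\eps_k}[u_k]\,dx\ge\int_\G\varphi\,d\Phi(Xu).
\]
\item[(ii)] As $\eps\to0$, the measures $e_\eps[u]\,dx$ converge narrowly to $\Phi(Xu)$. In particular, $\E_\eps(u)\to\E_0(u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $I(z)=\int\varphi\,d|\langle z,Xu\rangle|$. By Fubini's theorem, $\int I\,dJ=\int\varphi\,d\Phi(Xu)$.

(i) Fix $z$ and $L<I(z)$. There are $t\in(0,1]$ and $k_0$ such that $\int\varphi\,|D_{r,z}u_k|\,dx>L$ whenever $r\le t$ and $k\ge k_0$; otherwise Theorem \ref{thm:quotient}(i) would fail along a subsequence. Since $\lambda_{\eps_k}((0,t])\to1$ and $L$ is arbitrary,
\[
\liminf_{k\to\infty}\iint\varphi\,|D_{r,z}u_k|\,dx\,d\lambda_{\eps_k}(r)\ge I(z).
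\]
Integrate with respect to $J$ and use Fatou's lemma.

(ii) For $\varphi\in C_b(\G)$ let $F(r)=\iint\varphi\,|D_{r,z}u|\,dx\,dJ(z)$. By \eqref{eq:upper} and (A1), $|F(r)|\le C\min\{1,r^{-1}\}$. By Theorem \ref{thm:quotient}(ii) and dominated convergence, $F(r)\to\int I\,dJ$ as $r\to0$. Now apply \eqref{eq:conc}.
\end{proof}

We record the classical forms of the formula. The first answers the question raised in \cite{CDPP}, and the last removes the blow-up hypothesis (B) from the $BV$ formula of \cite{GT2}.

\begin{corollary}
Let $N$, $U$, $\Phi_U$ and $p_t$ be as in Example \ref{ex:kernels}. Let $\rho_\eps\ge0$ be functions of $N(z)$ such that $\int\rho_\eps\,dz=1$ and $\int_{\{N>t\}}\rho_\eps\,dz\to0$ for all $t>0$. Then every $u\in BV_X(\G)$ satisfies
\begin{align*}
\lim_{\eps\to0}\iint\frac{|u(xz)-u(x)|}{N(z)}\,\rho_\eps(z)\,dz\,dx&=\frac{Q+1}Q\,\Phi_U(Xu)(\G),\\
\lim_{s\to1^-}(1-s)\iint\frac{|u(xz)-u(x)|}{N(z)^{Q+s}}\,dz\,dx&=(Q+1)|U|\,\Phi_U(Xu)(\G),\\
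\lim_{t\to0}\frac1{\sqrt t}\iint|u(xz)-u(x)|\,p_t(z)\,dz\,dx&=\frac2{\sqrt\pi}\,|Xu|(\G).
\end{align*}
\end{corollary}

\begin{proof}
For the first formula, let $J$ be the image of the uniform measure on $U$ under $z\mapsto\delta_{1/N(z)}z$, and let $\lambda_\eps$ be the image of $\rho_\eps\,dz$ under $N$. Integration in polar coordinates shows that the double integral is $\E_\eps(u)$ and that $\Phi=\frac{Q+1}Q\Phi_U$. The other two formulas correspond to (2) and (3) in Example \ref{ex:kernels}. In each case Theorem \ref{thm:davila}(ii) applies.
\end{proof}

\subsection{Convergence of solutions}

\begin{proposition}\label{prop:compact}
Let $\eps_k\to0$, and let $u_k\in\A_\psi$ satisfy $\sup_k\E_{\eps_k}(u_k)<\infty$. Then a subsequence converges in $L^1(\G)$ to a function in $\A_\psi\cap BV_X(\G)$.
\end{proposition}

\begin{proof}
The functions $w_k=u_k-\psi$ vanish outside $\Omega$, and $\E_{\eps_k}(w_k)\le M$ for some $M$. Integrating Lemma \ref{lem:coercive} over $r\in(0,t]$, where $t\le1$, we get
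\begin{equation}\label{eq:transl}
\lambda_{\eps_k}((0,t])\,\|w_k(\cdot\,y)-w_k\|_1\le CM(t+\|y\|).
\end{equation}
If $\|y\|>\operatorname{diam}\Omega$, the norm on the left equals $2\|w_k\|_1$. Hence $w_k$ is bounded in $L^1(\G)$.

Let $\eta_t\ge0$ be a smooth function of integral one supported in $\{\|y\|\le t\}$, and set
\[
w_k^t(x)=\int_\G w_k(xy)\,\eta_t(y)\,dy=\int_\G w_k(y)\,\eta_t(x^{-1}y)\,dy.
\]
For fixed $t$, these functions are uniformly bounded, equicontinuous and supported in one compact set. By \eqref{eq:transl}, $\limsup_k\|w_k^t-w_k\|_1\le2CMt$. Therefore $(w_k)$ is totally bounded in $L^1(\G)$.

If $w$ is a limit point, then letting $k\to\infty$ and $t\to0$ in \eqref{eq:transl} gives $\|w(\cdot\,y)-w\|_1\le CM\|y\|$. Applying \eqref{eq:parts} to the constant sequence $w$ with $z=\exp X_i$, we obtain $|\int w\,X_if\,dx|\le CM\|f\|_\infty$ for all $f\in C_c^\infty(\G)$. So $w\in BV_X(\G)$.
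\end{proof}

We can now prove the main result. To a function $g_\eps$ as in \eqref{eq:g} we associate the horizontal field
\[
\zeta_\eps(x)=\int_{(0,1]}\int g_\eps(x,r,z)\,z_H\,dJ(z)\,d\lambda_\eps(r).
\]

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded open subset of a Carnot group $\G$, let $\psi\in BV_X(\G)$, and assume {\rm(A1)--(A3)}. Let $u_\eps$ be solutions of the nonlocal problems, and let $g_\eps$ satisfy \eqref{eq:g} for $u_\eps$. Then every sequence $\eps\to0$ has a subsequence along which the following hold.
\begin{enumerate}
\item[(a)] $u_\eps\to u$ strongly in $L^1(\G)$ and in $L^{Q/(Q-1)}(\G)$, where $u$ is a solution of the local problem.
\item[(b)] $e_\eps[u_\eps]\,dx\to\Phi(Xu)$ narrowly. In particular, $\E_\eps(u_\eps)\to\E_0(u)$.
\item[(c)] $\zeta_\eps\to\zeta$ weakly$^*$ in $L^\infty(\G;\R^m)$, and $\zeta$ calibrates $u$. Hence $\Phi^\circ(\zeta)\le1$ and
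\[
\dv\zeta=0,\qquad(\zeta,Xu)=\Phi(Xu)\qquad\text{in }\Omega.
\]
If $\Omega$ is $X$-Lipschitz, then also
\[
[\zeta\cdot\nu]_X\in\Phi(\nu_\Omega)\operatorname{sign}(T^-\psi-T^+u)\qquad|\partial\Omega|_X\text{-a.e. on }\partial\Omega.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $\E_\eps(u_\eps)\le\E_\eps(\psi)\to\E_0(\psi)$. By Proposition \ref{prop:compact}, a subsequence converges in $L^1(\G)$ to some $u\in\A_\psi\cap BV_X(\G)$. For each $K$, the truncations $\tau_K(u_\eps)$ then converge to $\tau_K(u)$ in $L^{Q'}(\G)$. By Proposition \ref{prop:tails} and \eqref{eq:iso}, the remainders $u_\eps-\tau_K(u_\eps)$ tend to zero in $L^{Q'}(\G)$ as $K\to\infty$, uniformly in $\eps$. By Fatou's lemma, so does $u-\tau_K(u)$. Hence $u_\eps\to u$ in $L^{Q'}(\G)$.

Any $v\in\A_\psi\cap BV_X(\G)$ is a competitor in every nonlocal problem. The two parts of Theorem \ref{thm:davila} give
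\begin{equation}\label{eq:chain}
\E_0(u)\le\liminf\E_\eps(u_\eps)\le\limsup\E_\eps(u_\eps)\le\lim\E_\eps(v)=\E_0(v).
\end{equation}
Thus $u$ solves the local problem.

(b) Taking $v=u$ in \eqref{eq:chain}, we get $\E_\eps(u_\eps)\to\E_0(u)$. Narrow convergence follows by applying Theorem \ref{thm:davila}(i) to $\|\varphi\|_\infty\pm\varphi$.

(c) Almost everywhere we have $\zeta_\eps\cdot\xi\le\lambda_\eps((0,1])\,\Phi(\xi)$ for all $\xi\in\R^m$. So a further subsequence converges weakly$^*$ to a field $\zeta$ with $\Phi^\circ(\zeta)\le1$.

Fix $v\in\A_\psi\cap BV_X(\G)$ and $0\le\varphi\in C_c^\infty(\G)$. Put $w_\eps=u_\eps-v$ and $w=u-v$. The product rule
\[
D_{r,z}(\varphi w_\eps)(x)=\varphi(x)\,D_{r,z}w_\eps(x)+w_\eps(x\,\delta_rz)\,D_{r,z}\varphi(x)
\]
and \eqref{eq:smooth} show that $\varphi w_\eps\in\mathcal V_\eps$. We test \eqref{eq:g} with this function. Since $g_\eps Du_\eps=|Du_\eps|$ and $g_\eps Dv\le|Dv|$, we obtain
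\begin{equation}\label{eq:tested}
\int_\G\varphi\,e_\eps[u_\eps]\,dx\le\int_\G\varphi\,e_\eps[v]\,dx-R_\eps,
\end{equation}
where
\[
R_\eps=\int g_\eps(x,r,z)\,w_\eps(x\,\delta_rz)\,D_{r,z}\varphi(x)\,d\kappa_\eps.
\]
In $R_\eps$ we first replace $D_{r,z}\varphi$ by $\chi_{(0,1]}(r)\langle z,X\varphi\rangle$, and then $w_\eps(x\,\delta_rz)$ by $w(x)$. This gives
\begin{align*}
\Big|R_\eps-\int_\G w\,\zeta_\eps\cdot X\varphi\,dx\Big|
&\le\|w_\eps\|_1\iint\big\|D_{r,z}\varphi-\chi_{(0,1]}(r)\langle z,X\varphi\rangle\big\|_\infty\,dJ\,d\lambda_\eps\\
&\quad+\|X\varphi\|_\infty\int_{(0,1]}\int\|z\|\,\big(\|w_\eps-w\|_1+\|w(\cdot\,\delta_rz)-w\|_1\big)\,dJ\,d\lambda_\eps.
\end{align*}
The first term tends to zero by \eqref{eq:smooth}, dominated convergence and \eqref{eq:conc}. The second tends to zero by (a), continuity of translations in $L^1$, dominated convergence and \eqref{eq:conc}. Hence $R_\eps\to\int w\,\zeta\cdot X\varphi\,dx$.

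We pass to the limit in \eqref{eq:tested}, using (b) on the left and Theorem \ref{thm:davila}(ii) on the right:
\[
\int_\G\varphi\,d\Phi(Xu)\le\int_\G\varphi\,d\Phi(Xv)-\int_\G(u-v)\,\zeta\cdot X\varphi\,dx.
\]
This is \eqref{eq:calib}. The remaining assertions follow from Proposition \ref{prop:EL}.
\end{proof}

In particular, the minimal energies converge along the whole family, and so do the functions $u_\eps$ when the local solution is unique. If $\Phi=c|\cdot|$, then $\zeta/c$ is the vector field required in \cite[Definition 3.9]{Gor}.

\subsection{Two examples}

The first example shows that $\Phi$ cannot be replaced by the Euclidean norm.

\begin{example}\label{ex:box}\rm
Let $\G=\R^2$ and consider \eqref{eq:step} with $U(0,1)=(-1,1)^2$. Direct integration gives $\Phi(a,b)=\frac a2+\frac{b^2}{6a}$ for $a\ge b\ge0$, $a>0$. Thus a horizontal segment has $\Phi$-energy $\frac12$ per unit length, and a segment of slope $\pm1$ has $\frac{\sqrt2}3$.

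Let $\Omega$ be the disc with centre $(0,-1)$ and radius $\sqrt{37}$, and let $\psi=\chi_{(-7,7)\times(0,5)}$. On $\partial\Omega$ the datum jumps at $(\pm6,0)$ and $(\pm1,5)$, the vertices of a trapezoid $Z$.

By the coarea formula, a solution of the isotropic problem takes values in $[0,1]$, and almost all of its superlevel sets minimise the perimeter with the same exterior datum. As is classical in a disc, such a set is bounded in $\overline\Omega$ by two disjoint chords joining the four jump points. The horizontal sides of $Z$ have total length $14$, and the slanted sides have total length $10\sqrt2>14$. So $\psi$ is the only solution of the isotropic problem.

However, the $\Phi$-energy in $\overline\Omega$ is $7$ for $\psi$ and $20/3$ for $\psi-\chi_Z$. By Theorem \ref{thm:main}, no subsequence of nonlocal solutions converges to $\psi$, even weakly.
\end{example}

The second example shows that strong convergence may fail without (A3), even when $\Phi$ is a norm.

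\begin{example}\rm
In $\R^2$, let $J$ give mass $\frac12$ to each of the two coordinate vectors, and let $\lambda_\eps$ be the Dirac mass at $\eps=1/k$. Take $\Omega=(0,1)^2$ and $\psi=\chi_{(1,2)\times(0,1)}+\chi_{(0,1)\times(1,2)}$.

The energy is an integral of the variations of $u$ along horizontal and vertical progressions of step $\eps$. Along almost every progression which meets $\Omega$, the datum is $0$ just before $\Omega$ and $1$ just after it. Let $u_\eps$ be the characteristic function of $\{\sin(2\pi kx_1)>0\}$ in $\Omega$, extended by $\psi$. Inside $\Omega$ it is constantly $0$ or $1$ along each progression, so it is a solution. In $\Omega$ these functions converge weakly to $\frac12$, and no subsequence converges strongly.
\end{example}

\begin{thebibliography}{99}

\bibitem{ADM} L.~Ambrosio, G.~De Philippis and L.~Martinazzi, \emph{Gamma-convergence of nonlocal perimeter functionals}, Manuscripta Math. 134 (2011), 377--403.

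\bibitem{AKL} L.~Ambrosio, B.~Kleiner and E.~Le Donne, \emph{Rectifiability of sets of finite perimeter in Carnot groups: existence of a tangent hyperplane}, J. Geom. Anal. 19 (2009), 509--540.

\bibitem{ABCM} F.~Andreu, C.~Ballester, V.~Caselles and J.~M.~Maz\'on, \emph{The Dirichlet problem for the total variation flow}, J. Funct. Anal. 180 (2001), 347--403.

\bibitem{Bar} D.~Barbieri, \emph{Approximations of Sobolev norms in Carnot groups}, Commun. Contemp. Math. 13 (2011), 765--794.

\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{BMP} M.~Bramanti, M.~Miranda Jr. and D.~Pallara, \emph{Two characterization of BV functions on Carnot groups via the heat semigroup}, Int. Math. Res. Not. (2012), 3845--3876.

\bibitem{BDLMV} C.~Bucur, S.~Dipierro, L.~Lombardini, J.~M.~Maz\'on and E.~Valdinoci, \emph{$(s,p)$-harmonic approximation of functions of least $W^{s,1}$-seminorm}, arXiv:2009.14659.

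\bibitem{CDPP} A.~Carbotti, S.~Don, D.~Pallara and A.~Pinamonti, \emph{Local minimizers and Gamma-convergence for nonlocal perimeters in Carnot groups}, ESAIM Control Optim. Calc. Var. 27 (2021), S11.

\bibitem{CS} T.~Coulhon and L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{Dav} J.~D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations 15 (2002), 519--527.

\bibitem{FS} G.~B.~Folland and E.~M.~Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

\bibitem{FSSC} B.~Franchi, R.~Serapioni and F.~Serra Cassano, \emph{On the structure of finite perimeter sets in step 2 Carnot groups}, J. Geom. Anal. 13 (2003), 421--466.

\bibitem{GN} N.~Garofalo and D.-M.~Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. 49 (1996), 1081--1144.

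\bibitem{GT1} N.~Garofalo and G.~Tralli, \emph{A Bourgain--Brezis--Mironescu--D\'avila theorem in Carnot groups of step two}, arXiv:2004.08529.

\bibitem{GT2} N.~Garofalo and G.~Tralli, \emph{A universal heat semigroup characterisation of Sobolev and BV spaces in Carnot groups}, arXiv:2205.04574.

\bibitem{Gor} W.~G\'orny, \emph{Local and nonlocal 1-Laplacian in Carnot groups}, Ann. Fenn. Math. 47 (2022), 427--456. Statements and numbers quoted here refer to the January 2020 preprint, arXiv:2001.02202.

\bibitem{GM} W.~G\'orny and J.~M.~Maz\'on, \emph{Least gradient functions on metric random walk spaces}, arXiv:1912.12731.

\bibitem{HKLS} H.~Hakkarainen, R.~Korte, P.~Lahti and N.~Shanmugalingam, \emph{Stability and continuity of functions of least gradient}, arXiv:1410.2228.

\bibitem{LPZ} P.~Lahti, A.~Pinamonti and X.~Zhou, \emph{A characterization of BV and Sobolev functions via nonlocal functionals in metric spaces}, Nonlinear Anal. 241 (2024), 113467.

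\bibitem{Lud} M.~Ludwig, \emph{Anisotropic fractional perimeters}, J. Differential Geom. 96 (2014), 77--93.

\bibitem{Maz} J.~M.~Maz\'on, \emph{The Euler--Lagrange equation for the anisotropic least gradient problem}, Nonlinear Anal. Real World Appl. 31 (2016), 452--472.

\bibitem{MPRT} J.~M.~Maz\'on, M.~P\'erez-Llanos, J.~D.~Rossi and J.~Toledo, \emph{A nonlocal 1-Laplacian problem and median values}, Publ. Mat. 60 (2016), 27--53.

\bibitem{MRL} J.~M.~Maz\'on, J.~D.~Rossi and S.~Segura de Le\'on, \emph{Functions of least gradient and 1-harmonic functions}, Indiana Univ. Math. J. 63 (2014), 1067--1084.

\bibitem{Pon} A.~C.~Ponce, \emph{A new approach to Sobolev spaces and connections to $\Gamma$-convergence}, Calc. Var. Partial Differential Equations 19 (2004), 229--255.

\bibitem{SZ} F.~Serra Cassano and K.~Zambanini, \emph{Characterizations of Sobolev and BV functions on Carnot groups}, arXiv:2603.28996.

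\bibitem{SWZ} P.~Sternberg, G.~Williams and W.~P.~Ziemer, \emph{Existence, uniqueness, and regularity for functions of least gradient}, J. Reine Angew. Math. 430 (1992), 35--60.

\bibitem{Vit} D.~Vittone, \emph{Lipschitz surfaces, perimeter and trace theorems for BV functions in Carnot--Carath\'eodory spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 939--998.

\end{thebibliography}

\end{document}
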